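\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\pmq}{\ensuremath{\textsc{pmq}}}
\newcommand{\rank}{\ensuremath{\textit{rank}}}
\newcommand{\select}{\ensuremath{\textit{select}}}
\newcommand{\findopen}{\ensuremath{\textit{findopen}}}
\newcommand{\findclose}{\ensuremath{\textit{findclose}}}
\newcommand{\pre}{\ensuremath{\textit{pre}}}
\newcommand{\vertex}{\ensuremath{\textit{vertex}}}
\newcommand{\child}{\ensuremath{\textit{child}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\title{Optimal Space for Path Minima and Search Trees on Every Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a tree $T$ with weighted vertices, a \emph{path minimum query} asks for the lightest vertex between two given vertices. An encoding that answers such queries without the weights needs $\log N(T)-O(1)$ bits, where $N(T)$ is the number of search trees on $T$. We show that $(1+o(1))\log N(T)$ bits suffice for \emph{every} tree, with constant query time. Within the same space bound we can store an arbitrary search tree on $T$ so that each step of a search takes constant time. The best previous representation can be larger by a logarithmic factor, and its steps take non-constant time. For bottleneck queries in an arbitrary graph we obtain constant time in space that is optimal for that graph up to a constant factor.
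\end{abstract}

\section{Introduction}
Let $T$ be a tree whose $n$ vertices carry distinct weights from a totally ordered set. A \emph{path minimum query} $\pmq(u,v)$ returns the lightest vertex on the path from $u$ to $v$. If $T$ is a path, this is a range minimum query on an array. On general trees, such queries are used to verify minimum spanning trees \cite{komlos} and to find bottlenecks in networks \cite{dlw,syz}.

The answers are described by a \emph{search tree on $T$}, also called an elimination tree. Its root is a vertex $r$ of $T$, and the subtrees of the root are search trees on the components of $T-r$. Always choosing the lightest vertex as the root gives the \emph{Cartesian tree} \cite{vuillemin,dlw}. Search trees on trees generalize binary search trees, and they are also studied as data structures in their own right \cite{bose,bk}.

Let $N(T)$ be the number of search trees on $T$, and put $\E(T)=\log N(T)$.\footnote{Logarithms are binary. We work on a word-RAM with words of $\Theta(\log n)$ bits.} Every search tree is the Cartesian tree for some weights, and the Cartesian tree can be recovered from the answers to all queries. So a structure that answers queries without the weights needs $\E(T)-1$ bits in the worst case, even if it is designed for $T$ alone and may read $T$ for free. This bound depends strongly on the tree: it is $2n-\Theta(\log n)$ for a path and $n\log n-\Theta(n)$ for a star. The question is whether it can always be met.

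\begin{problem}[Encoding Problem for Trees]
\label{prob:main}
\begin{description}
\item[Given:] an arbitrary tree $T$, and weights on its vertices (or a search tree on $T$).
\item[Compute:] a structure of $(1+o(1))\E(T)$ bits that answers path minimum queries (or performs the steps of a search) in constant time.
\end{description}
\end{problem}

We solve both versions of this problem. We first review what was known.

\subsection{Previous Solutions}
\begin{table}[t]
\begin{center}
\caption{Structures for a tree $T$ with $n$ vertices and $\ell$ leaves. A dash means that no time bound is stated.}
\label{tbl:results}
\small
\begin{tabular}{|l|c|c|c|l|}
\hline
reference & space in bits & $~\pmq~$ & ~search step~ & comments\\\hline\hline
\cite{chmz} & $O(m)$, $m\ge n$ & $O(\alpha(m,n))$ & -- & weights must be stored as well\\\hline\hline
\cite{dlw,berendsohn} & $O(n\log n)$ & $O(1)$ & $O(1)$ & explicit Cartesian tree\\\hline
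\cite{fischer} & $2n+o(n)$ & $O(1)$ & -- & only if $T$ is a path\\\hline
\cite{js} & $\lceil n\log\ell\rceil+2n$ & -- & -- & $T$ not counted\\\hline
\cite{js} & $(1+o(1))n\log\ell+O(n)$ & -- & $O(\log\log\ell)$ & $T$ not counted\\\hline\hline
\textbf{Thm.\ \ref{thm:pmq}} & $(1+o(1))\E(T)$ & $O(1)$ & -- & \textbf{optimal for every} $T$\\\hline
\textbf{Thm.\ \ref{thm:search}} & $(1+o(1))\E(T)$ & -- & $O(1)$ & \textbf{optimal for every} $T$\\\hline
\end{tabular}
\end{center}
\end{table}

Earlier structures either consult the weights at query time or do without them; see Tbl.\ \ref{tbl:results}.

\subsubsection{Indexes.}
If the weights stay available, few additional bits are needed. Chan, He, Munro and Zhou \cite{chmz} answer queries in inverse-Ackermann time with $O(n)$ bits, and in constant time with slightly more. The weights themselves may take $n\log n$ bits, however, even if $\E(T)=O(n)$.

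\subsubsection{Encodings.}
For paths, Fischer \cite{fischer} achieved constant query time with the optimal $2n+o(n)$ bits. For other trees, one can store the Cartesian tree explicitly and answer queries by lowest common ancestors \cite{dlw}. This takes $O(n\log n)$ bits, which is necessary for the hardest trees \cite{chmz}. Berendsohn \cite{berendsohn} showed how to build this structure in $O(\E(T))$ time. His construction time is thus optimal for every tree, but the space remains $\Theta(n)$ words.

The closest work is due to Jo and Sitchinava \cite{js}, who asked how compactly search trees on trees can be encoded. For a tree with $\ell$ leaves they use $\lceil n\log\ell\rceil+2n$ bits, and they show that certain combs need almost $n\log\ell$ bits. A second representation supports search steps. Their results leave three gaps.
\begin{enumerate}
\item The space can be far from $\E(T)$. Attach a leaf to every $\lceil\log n\rceil$'th vertex of a path. Then $n\log\ell=\Theta(n\log n)$, but $\E(T)=O(n)$.\footnote{A search tree on $T$ is determined by the depth of a leaf $x$ of $T$ in it, together with the search tree that it induces on $T-x$. Hence $N(T)\le n\,N(T-x)$.}
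\item For bounded $\ell$, the upper and lower bounds differ by a constant factor.
\item A search step takes $O(\log\log\ell)$ time, and no bound is given for path minimum queries.
\end{enumerate}

\subsection{Our Results}
We close all three gaps. Throughout, $T$ is rooted at a fixed vertex, children are sorted by non-increasing subtree size, and vertices are named by their preorder numbers. These names do not depend on the weights, so the lower bound applies. We write $\E=\E(T)$ and
\[
\eta=\frac{\log\log\log n}{\log\log n}\enspace,
\]
and we assume that $n$ exceeds a suitable constant. All constants in the $O$-notation are independent of $T$.

\begin{theorem}
\label{thm:pmq}
For every tree $T$ and all weights, there is a structure of $(1+O(\eta))\E$ bits that answers path minimum queries in $O(1)$ time. It needs access neither to the weights nor to $T$.
\end{theorem}

For searching, we refer to the nodes of a search tree by \emph{handles} from $[1,n]$, the root having handle 1. The operation $\vertex(p)$ returns the vertex of $T$ at the node with handle $p$. For a neighbor $u$ of that vertex in $T$, the operation $\child(p,u)$ returns the handle of the child whose subtree contains $u$, or \emph{nil} if there is none. (The handles in \cite{js} are preorder numbers. Ours come from a different top-down order.)

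\begin{theorem}
\label{thm:search}
For every tree $T$, every search tree on $T$ can be stored in $(1+O(\eta))\E$ bits such that $\vertex$ and $\child$ take $O(1)$ time. No access to $T$ is needed.
\end{theorem}

Both structures can be built in expected polynomial time, which we do not try to optimize. Their space is optimal up to lower-order terms, although we have no formula for $\E$ of that accuracy. The proofs get around this in two steps.
\begin{enumerate}
\item If $T$ has few leaves, we split the Cartesian tree into a negligible skeleton and a list of components. The components can be varied independently, and each variation gives a different search tree. Storing each component optimally is therefore optimal overall.
\item An arbitrary tree consists of a core with few leaves and a fringe. Each fringe vertex contributes about $\log\log n$ bits or more to $\E$. We can thus afford a few extra bits per fringe vertex, and these pay for an index and for the shape of $T$.
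\end{enumerate}
The components on paths are stored with Fischer's parenthesis sequence \cite{fischer}. Describing a search tree by binary trees on paths, together with the way they interleave, is also the basis of \cite{js}. Bounding $N(T)$ from below by the number of orders in which leaves can be removed is an idea used by Berendsohn \cite{berendsohn}.

\subsection{Outline}
Sect.\ \ref{sect:prelim} collects known tools. Sect.\ \ref{sect:few} treats trees with few leaves. Sect.\ \ref{sect:general} proves Thm.\ \ref{thm:pmq}, and Sect.\ \ref{sect:search} proves Thm.\ \ref{thm:search}. Sect.\ \ref{sect:graphs} applies the first theorem to arbitrary graphs.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Cartesian Trees}
Search trees, Cartesian trees, $N$ and $\E$ are defined for connected graphs just as for trees. We write $\C_X$ for the Cartesian tree of a connected vertex set $X$. A numbering of the nodes of a search tree is \emph{consistent} if it increases along every root-to-leaf path. The following facts are standard and follow by induction from the definition.
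\begin{description}
\item[(C1)] The subtree of $v$ in the Cartesian tree is the component of $v$ in the subgraph induced by the vertices at least as heavy as $v$. In particular, the lightest vertex of a connected set is an ancestor of all its other vertices.
\item[(C2)] If a consistent numbering of a search tree is used as the weights, then that search tree is the Cartesian tree.
\item[(C3)] In a tree $T$, a node $u$ of $\C_T$ is an ancestor of $v$ iff $\pmq(u,v)=u$. So for connected $X$, the ancestor relation of $\C_X$ is the restriction of that of $\C_T$.
\end{description}
Hence two weightings of $T$ give the same answers iff they have the same Cartesian tree. In particular, we may replace the weights by any consistent numbering. Each child subtree of a node $v$ contains exactly one $T$-neighbor $u$ of $v$, and we call its root the child \emph{towards} $u$. This child exists iff $u$ is heavier than $v$.

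A tree with at least two vertices has two leaves, and either can be the root of a search tree. By induction, $\E\ge n-1$.

\subsection{Bit Strings and Sequences}
\label{sect:strings}
For a string $S$, $\rank_a(S,i)$ counts the occurrences of $a$ in $S[1,i]$, and $\select_a(S,j)$ is the position of the $j$'th occurrence. For a length $m\le n^2$ let
\[
\rho(m)=m/\log\log n+\sqrt n\log n\enspace.
\]
The results below are known with smaller redundancy, but $O(\rho(m))$ is enough here. Its second term allows us to store objects of length $m<\sqrt n$ in plain structures of $O(m)$ words. All listed operations take constant time.
\begin{description}
\item[(S1)] A bit string of length $m$ with $t$ ones can be stored in $\log\binom mt+O(\rho(m))$ bits, supporting $\rank$, $\select$, and the extraction of $O(\log n)$ consecutive bits \cite{rrr}. Consequently, given a partition of $[1,m]$ into $t$ intervals with $O(1)$ words attached to each, we can find the interval of a number using $O(t\log n+\rho(m))$ bits.
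\item[(S2)] Let $S$ be a string of length $m$ over $\sigma=O(\log n)$ symbols, with $k_a$ occurrences of symbol $a$. It can be stored in $\log\binom{m}{k_1,\dots,k_\sigma}+O(\rho(m))$ bits, supporting $\select$ and its inverse $i\mapsto(S[i],\rank_{S[i]}(S,i))$ \cite{fmmn}.
\item[(S3)] A balanced string of $m$ parentheses has an index of $O(\rho(m))$ bits for $\rank$, $\select$, and the matching operations $\findopen$ and $\findclose$. The index also finds the leftmost position of minimum \emph{excess} (opening minus closing parentheses so far) in a range. Each operation reads $O(1)$ substrings of $O(\log n)$ bits \cite{geary,fischer,ns}.
\item[(S4)] For a set of $t$ keys from a universe of size $U\le n^{O(1)}$, a \emph{monotone minimal perfect hash function} returns the rank of any key of the set. It takes $O(t\log\log(4U/t)+\sqrt n)$ bits \cite{bbpv,bn}.
\end{description}

\subsection{Ordered Trees}
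\label{sect:trees}
In the next two results, nodes are given by their preorder numbers.
\begin{description}
\item[(T1)] An ordered tree with $m$ nodes, $m_i$ of which have $i$ children, can be stored in $\sum_i m_i\log(m/m_i)+O(\rho(m))$ bits. This supports parent, number of children, $i$'th child, rank among siblings, depth and level ancestor in constant time \cite{jss}.
\item[(T2)] A weighted tree with $m$ nodes has an index of $O(m')$ bits, for any $m'\ge m$, that answers path minimum queries with $O(\alpha(m',m))$ time and accesses to weights \cite{chmz}. For $m\le n$ and $m'=m\log^*n$, this is $O(1)$.
\end{description}
If the tree in (T1) has $\ell$ leaves, the sum is $O(\ell\log(em/\ell))$. Indeed, the sum is at most $\sum_i m_i\log(1/x_i)$ for any probability distribution $(x_i)$. Take $x=\ell/(2m)$, $x_0=x/2$, $x_1=1-x$ and $x_i=x2^{-i}$ for $i\ge2$, and use $\sum_{i\ge2}im_i<2\ell$.

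\section{Trees with Few Leaves}
\label{sect:few}
In this section, $K$ is a weighted rooted tree with at most $n$ vertices and $O(\log n)$ leaves, whose vertices are named in preorder. We show how to store $\C_K$ in $\log N(K)+o(n)$ bits.

\subsection{Arrays with a Given Number of Prefix Minima}
\label{sect:arrays}
The Cartesian tree of an array $A[1,m]$ is a binary tree whose inorder is $1,\dots,m$. Let $\pre(i)$ be the preorder number of $i$. The prefix minima of $A$ form the leftmost path of the tree, and we call them the \emph{spine}. If there are $k$ of them, they have the preorder numbers $1,\dots,k$, in order of increasing weight. The number of binary trees with $m$ nodes and a spine of $k$ nodes is the ballot number
\[
\beta(m,k)=\frac{k}{2m-k}\binom{2m-k}{m}\enspace.
\]

\begin{lemma}
\label{lem:array}
An array of length $m\le n$ with $k$ prefix minima has an encoding of $\log\beta(m,k)+O(\rho(m))$ bits. It supports range minimum queries, $\pre$, $\pre^{-1}$, and left and right children in constant time.
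\end{lemma}
\textit{Proof.} Encode the empty tree by the empty string. Encode a tree whose subtrees have the codes $B_1$ and $B_2$ by `(', $B_1$, `)', $B_2$. Let $B$ be the code of the Cartesian tree.\footnote{Up to an enclosing pair of parentheses, $B$ is the sequence by which Fischer \cite{fischer} stores his 2d-Min-Heap, and $k$ is the degree of its root. For this view of the sequence and the form of the query used here, see \cite{drs,fn}.} Opening parentheses appear in preorder and closing ones in inorder. Thus
\begin{equation}
\label{eq:pre}
\pre(i)=\rank_{(}\bigl(B,\findopen(B,\select_{)}(B,i))\bigr)\enspace,
\end{equation}
and $\pre^{-1}$ is symmetric. A node has a left (right) child iff its opening (closing) parenthesis is followed by `(', which then belongs to that child.

The excess at the closing parenthesis of a node counts the ancestors that have this node in their left subtree. Let $z$ be the minimum of $A[i,j]$. The positions in $[i,z)$ lie in its left subtree and have larger excess. Those in $(z,j]$ lie in its right subtree and have no smaller excess. So $z$ owns the leftmost position of minimum excess between the $i$'th and the $j$'th closing parenthesis.

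The string $B$ starts with $k$ opening parentheses. We store $k$, and we store the other $2m-k$ symbols by (S1) in $\log\binom{2m-k}{m}+O(\rho(m))$ bits. Any $O(\log n)$ consecutive symbols of $B$ can then be produced in constant time, so (S3) supplies all operations.\hfill\qed

\subsection{Pivots and Bundles}
We cut $K$ into single vertices, called \emph{pivots}, and directed paths, called \emph{tails}. The tails come in groups, called \emph{bundles}.

\begin{definition}
\label{def:bundles}
The \emph{decomposition} of a connected set $X$ is the following list.
\begin{enumerate}
\item If $X$ is a path, the list is one bundle with the single tail $X$, directed arbitrarily.
\item Otherwise, let $Z$ be the smallest subtree that contains all vertices of degree at least 3 in $X$, and let $b$ be the lightest vertex of $Z$. Each component of $X-Z$ is a path attached to $Z$ at one end. Direct it away from $Z$. If it has a vertex lighter than $b$, its suffix starting at the first such vertex is a tail. Let $Y$ be $X$ without these tails. The list consists of the bundle of these tails (if any), then the pivot $b$, and then the decompositions of the components of $Y-b$.
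\end{enumerate}
\end{definition}

We use the decomposition of $K$. In case 2, $Y$ is connected, $b$ is its lightest vertex, and its neighbors in $X$ are lighter than $b$. By (C1), $Y$ is the subtree of $b$ in $\C_X$. Hence every set $X$ in the recursion is the vertex set of a subtree of $\C_K$.

A set with $d\ge1$ vertices of degree at least 3 produces at most $2d-1$ pivots. This follows by induction, because $b$ either is one of the $d$ vertices or separates them into two non-empty groups. In $K$, the number $d$, all degrees, and the number of leaves of any subtree are $O(\log n)$. So each bundle has $O(\log n)$ tails, and the total number of pivots, bundles and tails is polylogarithmic.

We regard each tail as an array. The \emph{shuffle} $S$ of a bundle lists the spine vertices of all its tails by increasing weight, writing for each only the index of its tail. The $j$'th occurrence of $a$ in $S$ stands for the vertex with $\pre=j$ in tail $a$.

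\begin{lemma}
\label{lem:shape}
Let $x_1,\dots,x_k$ be the spine vertices of the bundle of $X$, by increasing weight. Let $x_{k+1}=b$ if $X$ has a pivot $b$. Then $x_1,x_2,\dots$ is a path in $\C_X$ that starts at the root. For $t\le k$, the only other child subtree of $x_t$, if any, is its right subtree in the Cartesian tree of its tail.
\end{lemma}
\textit{Proof.} If $X$ is a path, this is the definition of the spine. Otherwise, suppose that $x_1,\dots,x_{t-1}$ have been removed. The component containing $Y$ consists of $Y$ and a prefix of each tail, and these prefixes contain all remaining spine vertices. The minimum of a non-empty prefix is a spine vertex. It is lighter than $b$, because the first vertex of the tail is. So the lightest vertex of the component is $x_t$. For $t\le k$, removing it cuts off the rest of its prefix, which is its right subtree in the tail.\hfill\qed

\medskip
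We now define a numbering $\kappa$ of $K$ by going through the decomposition. A pivot receives the next number. In a bundle, we first number the spine vertices in the order of the shuffle. Then we number the other vertices tail by tail, each tail in preorder. By Lemma \ref{lem:shape}, $\kappa$ is consistent with $\C_K$.

The next lemma is the reason why this description wastes almost nothing.

\begin{lemma}
\label{lem:product}
Let tail $a$ have $m_a$ vertices, $k_a$ of them on its spine. Then
\[
N(K)\ \ge\prod_{\text{bundles}}\Biggl(\frac{\bigl(\sum_a k_a\bigr)!}{\prod_a k_a!}\ \prod_a\beta(m_a,k_a)\Biggr)\enspace,
\]
where $a$ ranges over the tails of the bundle.
\end{lemma}
\textit{Proof.} Keep the list of pivots and directed tails, and the numbers $k_a$. For each tail, choose any binary tree with $m_a$ nodes and $k_a$ spine nodes. For each bundle, choose any string with $k_a$ occurrences of each $a$. The right-hand side counts these choices. The rule that defines $\kappa$ turns a choice into a numbering, which we use as weights. It suffices to recover the choice from the answers to path minimum queries.

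On each tail, the new weights increase in the preorder of the chosen binary tree. By (C2), this tree is the Cartesian tree of the tail, so it is determined by the answers. Now let $u$ and $v$ be spine vertices of different tails of one bundle. The path between them consists of the tail prefix ending in $u$, a part of $Y$, and the tail prefix ending in $v$. The two prefixes have their minima at $u$ and $v$. All of $Y$ is numbered after the bundle. Hence $\pmq(u,v)$ is the lighter of $u$ and $v$, and these answers determine the chosen string.\hfill\qed

\subsection{The Data Structure}
\begin{lemma}
\label{lem:core}
There is a structure of $\log N(K)+O(n/\log\log n)$ bits that supports the following in constant time: $\kappa$ and $\kappa^{-1}$; path minimum queries in $K$; and finding the child of $v$ towards a given neighbor $u$ in $\C_K$.
\end{lemma}
\textit{Proof.} Store each tail by Lemma \ref{lem:array} and each shuffle by (S2). By Lemma \ref{lem:product}, the leading terms add up to at most $\log N(K)$. There are polylogarithmically many structures of total length $O(n)$, so their redundancies add up to $O(n/\log\log n)$. In addition we use tables of polylogarithmic size, and $O(1)$ interval partitions (S1) with polylogarithmically many intervals.

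Call a vertex \emph{special} if it is the root of $K$, a pivot, an end of a tail, or does not have exactly one child in $K$. A \emph{strip} is a single special vertex or a component of the non-special vertices. There are polylogarithmically many strips. A non-special vertex has two neighbors, and both lie in its tail. So a non-special strip is an interval of names and also an interval of one tail, traversed forwards or backwards. Two interval partitions therefore translate between the name of a non-pivot vertex and its pair (tail, position), in both directions.
\begin{description}
\item[Numbering.] The numbers of pivots are tabulated. For position $i$ of tail $a$, compute $j=\pre(i)$. If $j\le k_a$, then $\kappa$ is a stored offset plus $\select_a(S,j)$. Otherwise it is another stored offset plus $j$. For $\kappa^{-1}$, a third interval partition finds the pivot, shuffle or tail to which a number belongs, and we invert these steps.
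\item[Path minima.] A query inside a non-special strip is a range minimum query in a tail. For each pair of distinct strips, we tabulate the ends at which the path between them meets them, and the lightest vertex strictly between them, if any. A general query thus has at most three candidates, which we compare by $\kappa$.
\item[Children.] If $\kappa(u)<\kappa(v)$, there is no child towards $u$. Otherwise we use Lemma \ref{lem:shape}. If $v$ is a pivot, the answer is tabulated under the strips of $v$ and $u$. If $u$ follows $v$ in a tail, it is the right child of $v$ in that tail. In the remaining cases, it is the left child of $v$ in its tail if $v$ is not on the spine, and it is $x_{t+1}$ if $v=x_t$. The vertex $x_{t+1}$ is $\kappa^{-1}(\kappa(v)+1)$ or the pivot that follows the bundle.\hfill\qed
\end{description}

\section{Path Minima in Arbitrary Trees}
\label{sect:general}

\subsection{Core and Fringe}
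Let $s(v)$ be the number of descendants of $v$ in $T$, including $v$. The \emph{core} $K$ consists of the vertices with $s(v)>n/\log n$. It is a subtree that contains the root. Its childless vertices have disjoint subtrees in $T$, so there are at most $\log n$ of them, and Lemma \ref{lem:core} applies.

The other $f$ vertices form the \emph{fringe}. It is a forest of complete subtrees of $T$ and contains all leaves of the rooted tree. We partition it into \emph{fringe paths} by joining each non-leaf fringe vertex to its first child, which is a largest one. This is the heavy path decomposition \cite{st}. Put
\[
\Phi=\sum_{\text{fringe paths }P}|P|\log\frac n{|P|}\enspace.
\]

\begin{lemma}
\label{lem:budget}
We have $f=O(\E/\log\log n)$ and $\log N(K)+\Phi\le(1+O(\eta))\E$.
\end{lemma}
\textit{Proof.} Let $\Psi=\sum_v\log(n/s(v))$, summed over the fringe. Then $\Psi\ge f\log\log n$.

By the hook formula for forests \cite[Sect.\ 5.1.4]{knuth}, there are $f!/\prod_v s(v)$ orders of the fringe in which each vertex comes after its children. Assign the $f$ smallest weights in such an order, and weight the core arbitrarily. The lightest remaining fringe vertex is then always a leaf of the remaining tree. So $\C_T$ is a chain that lists the fringe in the chosen order, followed by $\C_K$. With $f!\ge(f/e)^f$ we get
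\[
\E\ \ge\ \log N(K)+\Psi-f\log(en/f)\enspace.
\]
The function $x\log(en/x)$ increases on $(0,n]$. So if $f\le n/\log\log n$, the last term is $O(\eta n)$. Otherwise it is at most $f\log(e\log\log n)=O(\eta\Psi)$. Since $n\le\E+1$, it follows first that $\Psi=O(\E)$, and then that $\log N(K)+\Psi\le(1+O(\eta))\E$. The bound on $f$ follows as well.

It remains to compare $\Phi$ with $\Psi$. Let $r_P$ be the top vertex of $P$. Suppose that a fringe vertex $v$ has $t$ such tops among its ancestors, counting $v$ itself. Each of them except the highest is a non-first child, and so has at most half the size of its parent. Thus $s(v)\le2^{1-t}n/\log n$, which gives $t\le\log(n/s(v))$. Summing over $v$ yields $\sum_Ps(r_P)\le\Psi$. By concavity of the logarithm,
\[
\Phi-\Psi\ \le\ \sum_P|P|\log\frac{s(r_P)}{|P|}\ \le\ f\log\frac{\Psi}{f}\ \le\ \eta\Psi\enspace.
\]
The last step uses $\Psi/f\ge\log\log n$ and the fact that $(\log x)/x$ decreases for $x\ge e$.\hfill\qed

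\medskip
We call a structure \emph{cheap} if it takes $O(\eta\E)$ bits. By Lemma \ref{lem:budget}, $O(f\log^*n)$ bits are cheap, and so is $\rho(m)$ for $m=O(\E)$. Moreover, for every constant $c$,
\begin{equation}
\label{eq:cheap}
t\log(c\,\E/t)=O(\eta\E)\qquad\text{whenever }t=O(f)\enspace.
\end{equation}
Hence (S1) is cheap for any bit string of length $O(\E)$ with $O(f)$ ones or $O(f)$ zeros. Also (T1) is cheap for $T$, which has at most $f$ leaves.

\subsection{A Common Numbering}
\label{sect:numbering}
We need a consistent numbering of $\C_T$ that is easy to describe both on the core and on each fringe path. Order the children of each node $v$ of $\C_T$ as follows. Those towards the $T$-children of $v$ come first, in the order of $T$. The one towards the $T$-parent of $v$ comes last.

A node of $\C_T$ is \emph{anchored} if its subtree contains a core vertex, and \emph{loose} otherwise. If $v$ is in the fringe, all of the core lies in the component of $T-v$ that contains the parent of $v$. An anchored fringe node therefore has exactly one anchored child, namely its last. Following such children leads to a first core node.

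\begin{definition}
The \emph{cluster} of a core vertex $c$ consists of $c$, the anchored fringe nodes that lead to $c$, and all loose subtrees hanging from these nodes and from $c$. The numbering $\lambda$ lists the clusters by increasing $\kappa(c)$, and each cluster in preorder.
\end{definition}

The clusters are connected parts of $\C_T$ and partition it. From now on we regard a fringe path as an array that is read \emph{from the leaf upwards}.

\begin{lemma}
\label{lem:lambda}
The numbering $\lambda$ has the following properties.
\begin{enumerate}
\item It is consistent with $\C_T$.
\item It orders the core as $\kappa$ does.
\item It orders each fringe path $P$ by the preorder of $\C_P$.
\end{enumerate}
\end{lemma}
\textit{Proof.} Property 2 holds by definition. Inside a cluster, parents precede their children. If the top node of the cluster of $c$ has a parent, this is the nearest core ancestor of $c$. By (C3), it is the parent of $c$ in $\C_K$, so its cluster comes earlier. This proves property 1.

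For property 3, let $v\in P$ have the subtrees $I_1$ (left) and $I_2$ (right) in $\C_P$. Both consist of descendants of $v$ in $\C_T$, so they come after $v$. The set $I_1$ lies in the subtree of a child of $v$ towards a $T$-child. That subtree contains only $T$-descendants of $v$, so it is loose and belongs to the cluster of $v$. The set $I_2$ lies in the subtree of the child towards the $T$-parent, which is the last child. Its nodes in the cluster of $v$ thus come after $I_1$. Its other nodes come after the whole cluster, because they come after $v$ and clusters are numbered consecutively.\hfill\qed

\subsection{Answering Queries}
\label{sect:queries}
Both of our structures contain the following \emph{common part}.
\begin{enumerate}
\item The structure of Lemma \ref{lem:core} for the core.
\item The tree $T$, stored by (T1), and a bit string that marks the fringe among the names. By $\rank$ and $\select$, we translate names to preorder numbers in $K$, or to \emph{fringe numbers} $0,\dots,f-1$, and back.
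\item A bit string $L[1,n]$ that has a 1 at $\lambda(c)$ for each core vertex $c$.
\item A bit string that marks the tops of the fringe paths among the fringe numbers. Each path $P$ is an interval $[o_P,o_P+|P|)$ of fringe numbers, so from any of them we get $o_P$ and $|P|$.
\item The concatenation of the codes $B$ (Sect.\ \ref{sect:arrays}) of all fringe paths, with the index (S3). It has $2f$ parentheses, and exactly $o_P$ pairs precede the code of $P$. Hence (\ref{eq:pre}) and its inverse, shifted by $o_P$, give $\pre$ and $\pre^{-1}$ on $P$.
\end{enumerate}
Items 2 to 5 are cheap.

Each structure also has one \emph{field} per fringe vertex. For a vertex of $P$, the field has
\[
q_P=\lceil\log n\rceil-\lfloor\log|P|\rfloor
\]
bits. Note that $1\le q_P\le\log(n/|P|)+2$. The fields are concatenated, and so take at most $\Phi+2f=O(\E)$ bits. A cheap bit string marks where each of them starts. We can thus read the $i$'th field and its length in constant time. By Lemma \ref{lem:budget}, the common part and the fields together take $(1+O(\eta))\E$ bits. The two structures differ in what they write into the fields, and everything else that they add is cheap.

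\medskip\noindent
\textit{Proof of Thm.\ \ref{thm:pmq}.} We first show how to evaluate $\lambda$ in constant time. For a core vertex, $\lambda(c)=\select_1(L,\kappa(c))$. For a vertex of a fringe path $P$, we compute $j=\pre(i)$ from its position $i$ in $P$. By Lemma \ref{lem:lambda}, we are looking for the $j$'th smallest $\lambda$-value on $P$.

We store these values by Elias's method \cite{elias}. Write the $j$'th smallest value on $P$ as $1+h\cdot2^{q_P}+r$ with $0\le r<2^{q_P}$. Then $0\le h<2^{\lfloor\log|P|\rfloor}\le|P|$. The remainder $r$ goes into field number $o_P+j$. The numbers $o_P+h$, listed path by path and by increasing $j$, form a single non-decreasing sequence in $[0,f)$. Coding its gaps in unary takes at most $2f$ bits, and one $\select$ retrieves any entry.

Next, join the roots of the fringe trees to an artificial root. We store the resulting tree by (T1), together with the index (T2) for the weights $\lambda$ and an arbitrary weight at the root. Both are cheap. The preorder of this tree agrees with the fringe numbers, and we have just seen how to access its weights. A level ancestor query gives the root of the fringe tree of any fringe vertex. The parent of that root in $T$ is a core vertex.

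If $u$ and $v$ lie in the same fringe tree, the index answers $\pmq(u,v)$. Otherwise the query path consists of a path in the core and at most two paths that each end at the root of a fringe tree. Lemma \ref{lem:core} finds the minimum of the first, and the index finds the minima of the others. We return the candidate with the smallest $\lambda$-value. This is correct because $\lambda$ is consistent.\hfill\qed

\section{Searching in Constant Time per Step}
\label{sect:search}
We now prove Thm.\ \ref{thm:search}. By (C2), the given search tree is $\C_T$ for suitable weights. The handle of $v$ is $\lambda(v)$. We store the common part of Sect.\ \ref{sect:queries}, but now use the fields to evaluate $\lambda^{-1}$.

\subsection{From Handles to Vertices}
If $L[p]=1$, then $\vertex(p)=\kappa^{-1}(\rank_1(L,p))$. For the other handles, we must find a fringe path and a position in it.

Let $P$ be a fringe path and $g=\lfloor\log|P|\rfloor$. The interval $[o_P,o_P+|P|)$ contains a multiple $a_P2^g$ of $2^g$, and $a_P<2^{q_P}$. For each vertex of $P$, with handle $p$, we write $a_P$ into field number $\rank_0(L,p)$. The length of the field reveals $g$. So from $p$ we obtain the fringe number $a_P2^g$, and with it $P$.

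By Lemma \ref{lem:lambda}, it remains to find the rank $j$ of $p$ among the handles on $P$. The position of the vertex in $P$ is then $\pre^{-1}(j)$. We group the paths into classes by their value $q=q_P$. Within a class, the numbers $a_P$ are distinct. Give a vertex of $P$ with handle $p$ the key $a_Pn+p-1$, which lies in a universe of size $2^qn$. For each class, we store the hash function (S4) on its keys. In sorted order, the keys of one path are consecutive. A bit string marks the first key of each path, and the distance to the preceding mark gives $j$. These bit strings have total length $f$.

We check that the hash functions are cheap. Let class $q$ have $f_q$ keys. There are $O(\log n)$ classes, so by concavity
\[
\sum_qf_q\log\frac{4\cdot2^qn}{f_q}\ \le\ (\Phi+4f)+f\log\frac{O(n\log n)}f\ =\ O(\E)\enspace.
\]
Here we used $f\log(n/f)=O(n)$ and $f\log\log n=O(\E)$. By concavity once more, the hash functions take $O(f\log(O(\E)/f)+\sqrt n\log n)$ bits. This is cheap by (\ref{eq:cheap}).

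\subsection{From Nodes to Children}
Consider $\child(p,u)$, and let $v=\vertex(p)$.

Suppose first that $u$ and $v$ are both in the core. Lemma \ref{lem:core} gives the child $c$ of $v$ towards $u$ in $\C_K$. If there is none, then $u$ is lighter than $v$, and we return \emph{nil}. Otherwise the child towards $u$ in $\C_T$ is anchored, and $c$ is the highest core node in its subtree. This child is therefore the top of the cluster of $c$. We store a bit string $Q[1,n]$ that marks the first handle of each cluster, and return $\select_1(Q,\kappa(c))$. The string $Q$ has $f$ zeros and is cheap.

Now suppose that $u$ or $v$ is in the fringe. If the child exists, it lies in the cluster of $v$. Indeed, a fringe node has all its children in its own cluster, and the child of a core node towards a fringe vertex is loose.

To find it, we store the clusters with more than one node as an ordered forest, sorted by $\lambda$ and joined by an artificial root. In this forest, a fringe node gets one \emph{slot} for each of its $T$-children and a last slot for its $T$-parent. A core node gets one slot for each of its $T$-children in the fringe. A slot holds the child towards the corresponding neighbor if that child exists, and a dummy leaf otherwise. There are at most $f$ such clusters and at most $2f$ slots, so (T1) takes $O(f+\rho(f))$ bits.

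The real nodes of the forest appear in preorder by increasing handle. One bit string marks them among all nodes of the forest, and another marks their at most $2f$ handles in $[1,n]$. These two cheap strings translate between handles and forest nodes. If $p$ is unmarked, then $v$ is alone in its cluster, and we return \emph{nil}.

Otherwise we determine the slot of $u$. If $u$ is the $T$-parent of $v$, it is the last slot. If $u$ is a $T$-child, recall that children are sorted by size, so the fringe children of $v$ are its last children. The slot of $u$, counted from the end, thus follows from the number of $T$-children of $v$ and the rank of $u$ among them. We return the handle of the node in that slot, or \emph{nil} if it is a dummy. All steps take constant time, and the proof of Thm.\ \ref{thm:search} is complete.

\section{Application to Bottleneck Queries in Graphs}
\label{sect:graphs}
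Because Thm.\ \ref{thm:pmq} includes the shape of $T$ in its space bound, it remains useful when the tree itself depends on the weights.

\begin{problem}[Bottleneck Problem \cite{syz}]
\begin{description}
\item[Given:] a connected graph $G$ with distinct weights on its $n$ vertices.
\item[Compute:] a structure that, for vertices $u$ and $v$, considers the lightest vertex of each path from $u$ to $v$ and returns the heaviest of these.
\end{description}
\end{problem}

By (C1), the answer is the lowest common ancestor of $u$ and $v$ in $\C_G$. The answers thus determine $\C_G$, and $\E(G)-1$ bits are necessary. A \emph{thread} is a component of the subgraph induced by the vertices of degree 2. We name the vertices so that the names are consecutive along each thread. Again, the names depend only on $G$.

\begin{theorem}
\label{thm:graphs}
For every connected graph $G$ and all weights, bottleneck queries can be answered in $O(1)$ time from $O(\E(G))$ bits, without access to the weights or to $G$. More precisely, if $G$ has $t$ threads and $k$ vertices of degree other than 2, the space is $(1+O(\eta))\E(G)+O((k+t)\log n)$ bits.
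\end{theorem}
\textit{Proof.} We use the known reduction to a spanning tree \cite{syz,berendsohn}. Insert the vertices by decreasing weight, and join each by one edge to every adjacent component of the earlier vertices. The resulting spanning tree $T$ has the same components as $G$ above every weight threshold. So $\C_T=\C_G$, and bottleneck queries in $G$ are path minimum queries in $T$.

For every spanning tree $T'$ we have $N(T')\le N(G)$. This is because, by (C1), $\C_G$ determines the lightest vertex of every connected set, and hence determines $\C_{T'}$. Thm.\ \ref{thm:pmq} therefore stores $T$ and its answers in $(1+O(\eta))\E(G)$ bits.

We must translate between the names in $G$ and those in $T$. Of the edges incident with a thread, $T$ omits at most one. Cut the threads at omitted edges and around the root of $T$. Each thread falls into $O(1)$ parts, and each part is a downward path with consecutive preorder numbers in $T$. So the translation consists of $O(k+t)$ intervals, each mapped forwards or backwards. By (S1), both directions take $O((k+t)\log n+\rho(n))$ bits.

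It remains to show $(k+t)\log n=O(\E(G))$. This is clear for $k=0$. For $k\ge1$, some spanning tree has at least $k/4$ leaves \cite{bankevich}. Also, a spanning tree contains all incident edges of at most $k-1$ threads, and every other thread contains one of its leaves. Hence some spanning tree has $\ell\ge\max(k/4,t-k)\ge(k+t)/9$ leaves. These can be removed first, in any order, so $N(G)\ge\ell!$. We conclude that
\[
\ell\log n=\ell\log(\ell/e)+\ell\log(en/\ell)\le\E(G)+O(n)=O(\E(G))\enspace,
\]
as required.\hfill\qed

\section{Concluding Remarks}
For every tree, the logarithm of its number of search trees is, up to lower-order terms, the space needed for constant-time path minimum queries. The same holds for constant-time searching.

Three questions remain. First, Thm.\ \ref{thm:pmq} stores $\lambda$ while Thm.\ \ref{thm:search} stores its inverse, and we do not know whether one structure of $(1+o(1))\E$ bits can support both kinds of operations in constant time. Second, we have no lower bound on the redundancy $O(\eta\E)$ that would show it to be tight. Third, Thm.\ \ref{thm:graphs} has leading constant 1 when $(k+t)\log n=o(\E(G))$. It would be interesting to reach this constant for all graphs.

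\begin{thebibliography}{99}
\small
\bibitem{bankevich} A.~Bankevich and D.~Karpov. Bounds of a number of leaves of spanning trees. arXiv:1111.3266, 2011.
\bibitem{bbpv} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses. In \emph{Proc.\ SODA}, 2009.
\bibitem{bn} D.~Belazzougui and G.~Navarro. Alphabet-independent compressed text indexing. \emph{ACM Trans.\ Algorithms}, 10(4), 2014.
\bibitem{berendsohn} B.~A. Berendsohn. Universally optimal decremental tree minima. arXiv:2602.15977, 2026.
\bibitem{bk} B.~A. Berendsohn and L.~Kozma. Splay trees on trees. In \emph{Proc.\ SODA}, 2022.
\bibitem{bose} P.~Bose, J.~Cardinal, J.~Iacono, G.~Koumoutsos, and S.~Langerman. Competitive online search trees on trees. \emph{ACM Trans.\ Algorithms}, 19(3), 2023.
\bibitem{chmz} T.~M. Chan, M.~He, J.~I. Munro, and G.~Zhou. Succinct indices for path minimum, with applications. \emph{Algorithmica}, 78(2), 2017.
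\bibitem{drs} P.~Davoodi, R.~Raman, and S.~R. Satti. On succinct representations of binary trees. \emph{Math.\ Comput.\ Sci.}, 11(2), 2017.
\bibitem{dlw} E.~D. Demaine, G.~M. Landau, and O.~Weimann. On Cartesian trees and range minimum queries. \emph{Algorithmica}, 68(3), 2014.
\bibitem{elias} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{J.\ ACM}, 21(2), 1974.
\bibitem{fn} H.~Ferrada and G.~Navarro. Improved range minimum queries. \emph{J.\ Discrete Algorithms}, 43, 2017.
\bibitem{fmmn} P.~Ferragina, G.~Manzini, V.~M\"akinen, and G.~Navarro. Compressed representations of sequences and full-text indexes. \emph{ACM Trans.\ Algorithms}, 3(2), 2007.
\bibitem{fischer} J.~Fischer. Optimal succinctness for range minimum queries. In \emph{Proc.\ LATIN}, 2010. arXiv:0812.2775.
\bibitem{geary} R.~F. Geary, N.~Rahman, R.~Raman, and V.~Raman. A simple optimal representation for balanced parentheses. \emph{Theor.\ Comput.\ Sci.}, 368(3), 2006.
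\bibitem{jss} J.~Jansson, K.~Sadakane, and W.-K. Sung. Ultra-succinct representation of ordered trees with applications. \emph{J.\ Comput.\ Syst.\ Sci.}, 78(2), 2012.
\bibitem{js} S.~Jo and N.~Sitchinava. Succinct representation of search trees on trees. arXiv:2609.21236, 2026.
\bibitem{knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.\ 3: Sorting and Searching}. Addison-Wesley, 2nd edition, 1998.
\bibitem{komlos} J.~Koml\'os. Linear verification for spanning trees. \emph{Combinatorica}, 5(1), 1985.
\bibitem{ns} G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Trans.\ Algorithms}, 10(3), 2014.
\bibitem{rrr} R.~Raman, V.~Raman, and S.~R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans.\ Algorithms}, 3(4), 2007.
\bibitem{syz} A.~Shapira, R.~Yuster, and U.~Zwick. All-pairs bottleneck paths in vertex weighted graphs. \emph{Algorithmica}, 59(4), 2011.
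\bibitem{st} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J.\ Comput.\ Syst.\ Sci.}, 26(3), 1983.
\bibitem{vuillemin} J.~Vuillemin. A unifying look at data structures. \emph{Commun.\ ACM}, 23(4), 1980.
\end{thebibliography}

\end{document}
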